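\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{Elliptic genera of cusps and the McKay correspondence for arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the singular elliptic genus and stringy $E$-function for a class of strictly log-canonical varieties of arbitrary dimension. The class allows cones over Calabi--Yau manifolds and Tsuchihashi cusps, and contains the Baily--Borel compactifications of neat arithmetic quotients of $\Q$-rank one. Rigidity forces the contribution of a cusp to be given by modular forms for $SL_2(\Z)$, with one quasimodular exception. We prove a McKay correspondence for finite groups in this setting, and then for infinite groups: the elliptic genus of a Hilbert or Picard modular variety is a sum over commuting pairs in the arithmetic group, and the parabolic pairs add up to a Hecke Eisenstein series.
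\end{abstract}

\maketitle

\section{Introduction}
The McKay correspondence computes an invariant of a quotient in two ways, from a resolution of its singularities and from the group. For the elliptic genus it is a theorem of Borisov and Libgober \cite{BL2}. The group side is a sum over commuting pairs $(g,h)$, and an isolated fixed point with rotation numbers $\lambda_j$ contributes
\begin{equation}\label{ellterm}
\prod_j\frac{\vartheta(\lambda_j(g)-\lambda_j(h)\tau-z)}{\vartheta(\lambda_j(g)-\lambda_j(h)\tau)}\,e^{2\pi i\lambda_j(h)z}.
\end{equation}
The resolution side has a pole whenever a discrepancy equals $-1$, so the theory was first developed for log-terminal singularities \cite{Bat,BL1,Wang}. Veys \cite{Veys} and Waelder \cite{Wae} went beyond this for surfaces, and Waelder proved the McKay correspondence for all normal surfaces without strictly log-canonical points. He also suggested that elliptic singularities might be included.

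The excluded singularities are those that appear when the group is infinite. If $\Gamma$ is an arithmetic group acting on a Hermitian symmetric domain $\DD$, the Baily--Borel compactification of $\Gamma\backslash\DD$ is strictly log-canonical along its boundary. Here the poles do not cancel, and even the finite part depends on how the discrepancies are perturbed.

We show that there is nevertheless a canonical finite part, in every dimension, for singularities that we call toric cusps (Theorem \ref{main}). An isolated cusp of an $n$-dimensional locally symmetric variety contributes a modular form of weight $n$, times a universal factor. The one exception is a simple elliptic surface singularity, where the form is quasimodular. The invariant satisfies the McKay correspondence for finite coverings of cusps (Theorem \ref{finite}).

Our main application is a McKay correspondence for $\Gamma$ itself when $\DD$ is a product of $d$ balls of dimension $m$ (Theorem \ref{lattice}). It holds for every Hilbert modular group. A pair $(g,h)$ of translations at a cusp contributes a multiple of
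\begin{equation}\label{parterm}
\prod_{j=1}^d\left(\frac{\vartheta(-z)}{\vartheta'(0)\,(g_j-h_j\tau)}\right)^{m}.
\end{equation}
This is the leading term of \eqref{ellterm} as the rotation numbers tend to zero. Hirzebruch \cite{Hir} saw an analogy between the cotangent sums of quotient singularities and the $L$-values of cusps, which led to the theorem of Atiyah--Donnelly--Singer \cite{ADS} and M\"uller \cite{Mul}. In Theorem \ref{lattice} the two kinds of singularity enter a single formula. The known expression for the arithmetic genus defect of a cusp as an $L$-value \cite{SO,Ish,Og2} follows from its constant term in $q$.

Several ingredients are due to others. The link between rigidity and independence of the perturbation is Waelder's. Modular forms were attached to complete fans by Borisov and Gunnells \cite{BG}, and Hattori and Masuda \cite{HM} studied rigidity for multi-fans. Recovering a constant term from the other Fourier coefficients is Siegel's method \cite{Sie}. For $m=1$, our Fourier expansion is close to the evaluation of the Eisenstein cocycle on units by Bergeron, Charollois and Garc\'ia \cite{BCG} and Branchereau \cite{Bra}. We do not use their results.

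We do not treat all log-canonical singularities. In particular, Baily--Borel compactifications of higher $\Q$-rank are not covered.

\section{Preliminaries}
\subsection{Theta functions and quasimodular forms}
Let $\vartheta(z)=\vartheta(z,\tau)$ be the odd Jacobi theta function. Put
\[
q=e^{2\pi i\tau},\qquad \theta(x)=\frac{2\pi i\,\vartheta(x/2\pi i)}{\vartheta'(0)},\qquad F(x,u)=\frac{\theta(x+u)}{\theta(x)\theta(u)}.
\]
Let $G_k=-B_k/2k+\sum_{r\ge1}\sigma_{k-1}(r)q^r$ for even $k\ge2$, and $G_k=0$ for odd $k$. We use two classical expansions (see \cite{Zag}):
\begin{align}
\theta(x)&=x\exp\Big(-2\sum_{k\geq 2} G_k\frac{x^k}{k!}\Big),\label{thetaexp}\\
F^+(x,u):=F(x,u)-\frac1x&=\sum_{a\in\Z}f_a(x)e^{-au},\label{fourier}
\end{align}
where
\[
f_0(x)=\frac1{1-e^{-x}}-\frac1x,\qquad f_a(x)=\frac1{1-q^ae^{-x}}\quad(a\ne0).
\]
We always expand in nonnegative powers of $q$. For $a<0$ this gives $f_a=-\sum_{b<0}q^{ab}e^{-bx}$, which is divisible by $q^{|a|}$.

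Quasimodular forms are the elements of the graded polynomial ring $\C[G_2,G_4,G_6]$. The modular forms are the kernel of $\dd=\partial/\partial G_2$. By \eqref{thetaexp},
\begin{equation}\label{laurent}
F^+=\frac1u+\sum_{k,l\ge0}e_{kl}\,x^ku^l,\qquad \dd F^+=-2u(1+xF^+),
\end{equation}
where $e_{kl}$ is quasimodular of weight $k+l+1$. The series $G_2,G_4,G_6$ are algebraically independent and have rational coefficients, which gives the following.

\begin{lem}\label{siegel}
A quasimodular form of positive weight is determined by its coefficients of $q^k$ for $k\ge1$. If these are rational, so is its constant term.
\end{lem}

\subsection{Elliptic genera}
Put $w=-2\pi iz$, $Q(x)=x\theta(x+w)/\theta(x)$ and $\Theta=Q(0)=\theta(w)$. For a vector bundle $\mathcal V$ with Chern roots $x_j$, write $Q(\mathcal V)=\prod Q(x_j)$. Let $X$ be smooth and projective, and let $\sum E_i$ be a simple normal crossing divisor with log discrepancies $\alpha_i\neq0$. (A log discrepancy is a discrepancy plus one.) Set
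\begin{equation}\label{BLdef}
\Ell(X,\alpha)=\int_XQ(T_X)\prod_i\frac{\theta(E_i+\alpha_iw)\,\theta(w)}{\theta(E_i+w)\,\theta(\alpha_iw)}.
\end{equation}
All log resolutions of a projective Kawamata log-terminal (klt) pair $(Y,\Delta)$ give the same value $\Ell(Y,\Delta)$ \cite{BL1}.

\subsection{The McKay correspondence}
Let a finite group $H$ act effectively on $(X,\alpha)$. Assume that the divisor is $H$-normal, meaning that the stabilizer of a point preserves each component through that point. The orbifold elliptic genus $\Ell_{orb}(X,\alpha,H)$ is $|H|^{-1}$ times the sum, over commuting pairs $(g,h)$ and components $W$ of $X^{g,h}$, of
\[
\int_WQ(T_W)\prod_\lambda\frac{\theta(\tilde x_\lambda+w)}{\theta(\tilde x_\lambda)}e^{-\lambda(h)w}
\prod_i\frac{\theta(\tilde E_i+\alpha_iw)\,\theta(w)}{\theta(\tilde E_i+w)\,\theta(\alpha_iw)}e^{(1-\alpha_i)\lambda_i(h)w}.
\]
Here $x_\lambda$ runs over the Chern roots of the normal bundle, with rotation numbers $\lambda\in[0,1)$, and $\tilde x_\lambda=x_\lambda+2\pi i(\lambda(g)-\lambda(h)\tau)$. The symbols $\lambda_i$ and $\tilde E_i$ are defined in the same way from $\mathcal O(E_i)|_W$.

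\begin{thm}[Borisov--Libgober \cite{BL2}]\label{BLthm}
If the $\alpha_i$ are positive and rational, and $(X/H,\Delta)$ is the crepant quotient pair, then $\Ell_{orb}(X,\alpha,H)=\Ell(X/H,\Delta)$.
\end{thm}

\subsection{Generalization to strictly log-canonical singularities}
Consider a surface cusp resolved by a cycle of rational curves $D_i$. Perturb the log discrepancies from $0$ to $\varepsilon b_i/w$. By \eqref{laurent}, the $\varepsilon^0$ coefficient of \eqref{BLdef} is a term independent of the $b_i$ plus
\[
-2\,\Theta^2G_2\sum_i\Big(D_i^2+\frac{b_{i-1}+b_{i+1}}{b_i}\Big).
\]
Waelder removes this kind of ambiguity by using \emph{null-perturbations}, for which $\sum b_iD_i$ has degree zero on each curve of discrepancy $-1$. In toric language, $b$ should be a linear function on the fan. A cusp has no nonzero perturbation of this kind, because its intersection matrix is negative definite.

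It turns out to be enough that the perturbation be smooth as a function on the fan. We use \eqref{fourier} to write \eqref{BLdef} as a sum over lattice points, and we replace the exponential weights by a smooth cutoff. The finite part is automatically quasimodular. Rigidity shows that its nonconstant Fourier coefficients do not depend on the cutoff, and Lemma \ref{siegel} then controls the constant term.

\subsection{Outline}
Section \ref{cusps} introduces toric cusps and their finite parts. Section \ref{rigidity} proves the rigidity lemma and deduces that the finite parts are canonical and modular. Section \ref{mckay} defines the global invariants, proves the two McKay correspondences, and ends with closed formulas and examples.

\section{Toric cusps}\label{cusps}
Let $N$ be a lattice of rank $d\geq1$ with dual $M$, and let $T=N\otimes\C^*$. A \emph{cusp datum} of dimension $n$ consists of:
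\begin{enumerate}
\item a nonempty open convex cone $C\subset N_\R$ whose closure contains no line;
\item a group $U\subset GL(N)$ that preserves $C$ and acts freely, properly and cocompactly on $C/\R_{>0}$;
\item a $T$-torsor $P$ over a smooth connected projective variety $A$ of dimension $n-d$, with an action of $U$ on $P\to A$ compatible with its action on $T$.
\end{enumerate}
For $\mu\in M$, let $L_\mu$ be the line bundle on $A$ whose sections are the functions of weight $\mu$ on $P$.

A smooth fan $\Sigma$ in $N_\R$ defines a toric bundle $\pi:X_\Sigma\to A$ containing $P$. We write $v_i$ for the primitive generators of the rays, $D_i$ for the corresponding divisors, and $D_\sigma=\bigcap_{i\in\sigma}D_i$. We omit $\pi^*$ from the notation. On each compact $D_\sigma$,
\begin{equation}\label{linear}
\sum_i\pair{\mu}{v_i}D_i=-c_1(L_\mu).
\end{equation}

Now let $\Sigma$ be $U$-invariant, with support $C\cup\{0\}$ and finitely many orbits of cones. Then $D_\sigma$ is compact for $\sigma\ne0$, and $U$ acts freely on the nonzero cones. Fix a set $\mathcal R$ of representatives for the nonzero cones.

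\begin{defn}\label{cuspdef}
A normal projective pair $(Y,\Delta)$ has \emph{toric cusps} if it is klt outside finitely many disjoint closed sets, called the cusps, which do not meet $\Delta$, and if it has a projective log resolution $X\to Y$ with the following properties.
\begin{enumerate}
\item Near the preimage of each cusp, $X$ is the quotient by $U$ of a neighborhood of $\bigcup D_i$ in some $X_\Sigma$ as above. There the image of $\bigcup D_i$ is both the preimage of the cusp and the exceptional locus.
\item The $D_i$ have log discrepancy $0$.
\item The $D_\sigma$, $\sigma\in\mathcal R$, map isomorphically onto the nonempty intersections of components of the preimage.
\end{enumerate}
We call such a resolution \emph{admissible}. The cusp data and the resulting descriptions of the punctured neighborhoods are part of the structure of $Y$. The fans are not.
\end{defn}

Taking $d=1$, $U$ trivial and $K_A$ torsion gives cones over Calabi--Yau manifolds, including simple elliptic singularities. Taking $A$ to be a point gives Tsuchihashi's cusps \cite{Tsu}. For a neat irreducible arithmetic group of $\Q$-rank one and $n\geq2$, the Baily--Borel compactification has toric cusps, with data determined by the group \cite{AMRT,Mum}. In that case $A$ is a family of abelian varieties over the boundary component, and the singularities need not be isolated.

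Let $C^*$ be the dual cone. The function
\[
\varphi(x)=\Big(\int_{C^*}e^{-\pair{\mu}{x}}\,d\mu\Big)^{-1/d}
\]
is smooth, positive, $U$-invariant and homogeneous of degree one on $C$. Its extension by zero is continuous on $N_\R$ \cite{Vin}. A \emph{cutoff} is a smooth $U$-invariant function $\psi$ on $N_\R$ which equals $1$ where $\varphi$ is small and $0$ where $\varphi$ is large. Suitable functions of $\varphi$ are examples.

For $a\in\Z^\sigma$ put $[a]=\sum a_iv_i\in N$. Since $\varphi$ is continuous, homogeneous and positive on $\sigma\setminus0$, we have
\begin{equation}\label{proper}
\varphi(x)\to\infty\quad\text{as $x\to\infty$ within a bounded distance of $\sigma$.}
\end{equation}
For a $U$-invariant class $\beta\in H^{2j}(A,\C)$, with $j\le n-d$, define
\begin{equation}\label{Sdef}
S(\beta;\psi,\varepsilon)=\sum_{\sigma\in\mathcal R}\ \sum_{a\in\Z^\sigma}\psi(\varepsilon[a])\int_{D_\sigma}\beta\prod_{i\in\sigma}f_{a_i}(D_i).
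\end{equation}
Only terms with all $a_i\ge-k$ contribute to the coefficient of $q^k$. By \eqref{proper}, that coefficient is a finite sum. All asymptotic expansions below are taken one power of $q$ at a time.

\begin{prop}\label{expansion}
As $\varepsilon\to0^+$, there is an asymptotic expansion $S(\beta;\psi,\varepsilon)\sim\sum_{l\ge-d}s_l\,\varepsilon^l$ in which $s_l$ is quasimodular of weight $n-j+l$.
\end{prop}

\begin{proof}
Let $G$ be a Schwartz function on $[-1,\infty)$. Apply the Euler--Maclaurin formula to the coefficient of $q^0$ in $\sum_af_a(x)G(\varepsilon a)$, and Taylor's formula to the other coefficients, which are finite sums. This gives
\begin{equation}\label{EM}
\sum_af_a(x)G(\varepsilon a)\sim\frac1\varepsilon\int_0^\infty G+\sum_{k,l}e_{kl}\,x^k(-\varepsilon)^lG^{(l)}(0).
\end{equation}
The coefficients on the right are universal, and the case $G(s)=e^{-s}$ identifies them with those of \eqref{laurent}. The expansion is uniform when $G$ depends smoothly on parameters in a compact set.

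By \eqref{proper}, the function $\psi(\sum s_iv_i)$ has compact support in $[-1,\infty)^\sigma$. We may therefore apply \eqref{EM} in each variable. A term of the result is given by a subset $J\subset\sigma$ of integrated variables and by pairs $(k_i,l_i)$ for $i\in\sigma\setminus J$. It is a constant times $\varepsilon^l\prod e_{k_il_i}$, where $l=\sum l_i-|J|$. It vanishes unless $\sum k_i=n-|\sigma|-j$. Its weight is then $\sum(k_i+l_i+1)=n-j+l$.
\end{proof}

We write $\EE(\beta)=s_0$. Its weight is $n-j\ge d>0$. When $d=1$, formula \eqref{EM} shows that $\EE(\beta)$ is the ordinary constant term in $u$ of $\int_D\beta F^+(D,u)$.

\section{Rigidity and modularity}\label{rigidity}
We now sort the terms of \eqref{Sdef} by the lattice point $[a]$. A \emph{presentation} of $\nu\in N\setminus0$ is a pair $(\rho,a)$ with $\rho\in\Sigma$, $a\in(\Z\setminus0)^\rho$ and $[a]=\nu$. Regard $\nu$ as a one-parameter subgroup of $T$. The components of its fixed locus in $X_\Sigma$ are the $D_\rho$ for the presentations $(\rho,a)$, and the $a_i$ are the normal weights. For any $\beta\in H^*(A,\C)$ put
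\[
\Lambda(\rho,a;\beta)=\int_{D_\rho}\beta\,\Td(D_\rho/A)\prod_{i\in\rho}\frac1{1-q^{a_i}e^{-D_i}}.
\]
This is a local term in the holomorphic Lefschetz formula. It is divisible by $q^{|a^-|}$, where $|a^-|=\sum_{a_i<0}|a_i|$.

For invariant $\beta$, let $c(\nu;\beta)$ be the sum of $\Lambda(\rho,a;\beta)$ over the presentations of $\nu$, taken modulo the stabilizer of $\nu$ in $U$. The sum converges $q$-adically by \eqref{proper}. If $\nu\in C$ the stabilizer is trivial, and $c(\nu;\beta)$ is defined for every $\beta$.

The relative logarithmic tangent bundle of $D_\rho\to A$ is trivial, so $\Td(D_\rho/A)=\prod_{i\notin\rho}(1+D_if_0(D_i))$. Collecting the terms of \eqref{Sdef} according to the support of $a$, we obtain
\begin{equation}\label{sectors}
S(\beta;\psi,\varepsilon)=\sum_{\nu\in N/U}c(\nu;\beta)\,\psi(\varepsilon\nu),
\end{equation}
where $c(0;\beta)=\sum_{\sigma\in\mathcal R}\int_{D_\sigma}\beta\prod f_0(D_i)$ does not involve $q$. The terms with $\nu\ne0$ are the twisted sectors of the cusp.

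\begin{lem}[Rigidity]\label{rigid}
For each $k$ there is a number $R_k>0$ such that
\[
c(\nu;\beta)\equiv\int_A\beta \pmod{q^{k+1}}
\]
for all $\beta\in H^*(A,\C)$ and all $\nu\in N$ with $\varphi(\nu)\ge R_k$.
\end{lem}

\begin{proof}
First let $\overline\Sigma$ be a finite complete smooth fan. Then $R\pi_*\mathcal O_{X_{\overline\Sigma}}=\mathcal O_A$ with trivial $T$-action. The Lefschetz--Riemann--Roch formula therefore gives, for every $\nu\neq0$,
\begin{equation}\label{complete}
\sum_{(\rho,a)}\Lambda(\rho,a;\beta)=\int_A\beta,
\end{equation}
where the sum runs over the presentations of $\nu$ in $\overline\Sigma$.

We compare $\Sigma$ with such a fan. Let $K$ be the union of the cones in $\mathcal R$. After translating $\nu$ and $\beta$ by an element of $U$, we may assume $\nu\in K$. Choose a closed cone $K'\subset C\cup\{0\}$ whose interior contains $K\setminus0$. Call a cone of $\Sigma$ \emph{near} if it meets $K'\setminus0$, or if it equals $\gamma\rho$ with $\rho\in\mathcal R$, $\gamma\in U$ and $\gamma K'\cap K\ne\{0\}$. There are finitely many near cones. The cones containing them generate a finite smooth subfan of $\Sigma$, and we extend this subfan to a complete smooth fan $\overline\Sigma$.

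Let $\varphi(\nu)$ be large, and let $(\rho',a)$ be a presentation of $\nu$ with $|a^-|\le k$ in either fan. We claim that $\rho'$ is a near cone of $\Sigma$.

Suppose $\rho'\in\Sigma$, and write $\rho'=\gamma\rho$ with $\rho\in\mathcal R$. Then $\gamma^{-1}\nu$ lies within a bounded distance of $\rho$, and it is large because $\varphi(\gamma^{-1}\nu)=\varphi(\nu)$. Hence $\gamma^{-1}\nu\in K'$, and $\rho'$ is near.

Suppose $\rho'\in\overline\Sigma$. Since this fan is finite, $\nu$ lies within a bounded distance of $\rho'$. Hence $\rho'$ meets the interior of $K'$, and so does its relative interior. The near cones cover $K'$ and belong to $\overline\Sigma$, so $\rho'$ is one of them.

A near cone has the same star in both fans. Thus $c(\nu;\beta)$ and the left side of \eqref{complete} agree term by term modulo $q^{k+1}$.
\end{proof}

\begin{lem}\label{subdivide}
For $\nu\ne0$ and invariant $\beta$, the series $c(\nu;\beta)$ does not depend on $\Sigma$.
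\end{lem}

\begin{proof}
Two fans have a common smooth invariant refinement, so we may assume that $\Sigma'$ refines $\Sigma$. The map $p:X_{\Sigma'}\to X_\Sigma$ is proper and $T$-equivariant, and $Rp_*\mathcal O=\mathcal O$. Let $(\rho,a)$ be a presentation of $\nu$ in $\Sigma$. Localization commutes with proper pushforward \cite{Tho}. Applying this over a finite type invariant neighborhood of $D_\rho$ gives
\[
\Lambda(\rho,a;\beta)=\sum\Lambda(\rho',a';\beta),
\]
summed over the presentations of $\nu$ in $\Sigma'$ with $p(D_{\rho'})\subset D_\rho$. The stabilizer of $\nu$ acts freely and compatibly on both sets of presentations. Summing over its orbits proves the lemma.
\end{proof}

\begin{prop}\label{canonical}
Let $\beta\in H^{2j}(A,\C)$ be invariant.
\begin{enumerate}
\item For $k\geq1$, the coefficient of $q^k$ in $\EE(\beta)$ is the sum over $\nu\in N/U$ of the coefficients of $q^k$ in $c(\nu;\beta)$. Only finitely many terms are nonzero.
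\item $\EE(\beta)$ is independent of the cutoff and of the fan.
\item $\EE(\beta)$ is a modular form of weight $n-j$ for $SL_2(\Z)$, unless $d=1$ and $n-j=2$, when it is a multiple of $G_2$.
\item If $\beta$ is rational, then $\EE(\beta)$ has rational coefficients.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{rigid}, only points with $\varphi(\nu)<R_k$ contribute to $q^k$. By \eqref{proper}, only finitely many orbits of such points do so. For small $\varepsilon$ we have $\psi(\varepsilon\nu)=1$ on these orbits, so (1) follows from \eqref{sectors}. Parts (2) and (4) follow from (1) and Lemmas \ref{subdivide} and \ref{siegel}.

For (3), we apply $\dd$ to the expansion of Proposition \ref{expansion}. That expansion is obtained from $\sum_\sigma\int_{D_\sigma}\beta\prod F^+(D_i,u_i)$ by the rule
\[
u^{-1}\mapsto\varepsilon^{-1}\int_0^\infty G,\qquad u^l\mapsto(-\varepsilon)^lG^{(l)}(0)\quad(l\geq0)
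\]
in each variable. Under this rule, multiplying by $u$ replaces $G$ by $-\varepsilon G'$. By \eqref{laurent}, with $F_r^+=F^+(D_r,u_r)$,
\[
\dd\int_{D_\sigma}\beta\prod_{r\in\sigma}F^+_r
=-2\sum_{i\in\sigma}u_i\Big(\int_{D_\sigma}\beta\prod_{r\in\sigma\setminus i}F^+_r+\int_{D_\sigma}\beta D_i\prod_{r\in\sigma}F^+_r\Big).
\]
If $\sigma$ is a ray, the first integral contributes nothing, since $d\psi(0)=0$. Otherwise we rewrite it as an integral over $D_{\sigma\setminus i}$ with an extra factor $D_i$. After summing over $\sigma$ modulo $U$, each stratum carries the factor $-2\sum_iu_iD_i$, where $i$ now runs over all rays. Extend $\mu\mapsto c_1(L_\mu)$ linearly to a map $\ell:M_\R\to H^2(A,\R)$. Using \eqref{linear} and regrouping as in \eqref{sectors}, we find that $\sum\dd(s_l)\varepsilon^l$ is the asymptotic expansion of
\[
-2\varepsilon\sum_{\nu\in(C\cap N)/U}c\big(\nu;\ \beta\cdot\ell(d\psi(\varepsilon\nu))\big).
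\]
Since $d\psi$ vanishes where $\varphi$ is small, Lemma \ref{rigid} applies to every nonzero term once $\varepsilon$ is small. Modulo any fixed power of $q$, the sum then equals
\[
-2\varepsilon\sum_{\nu\in(C\cap N)/U}\int_A\beta\cdot\ell(d\psi(\varepsilon\nu)).
\]
So $\dd\EE(\beta)$ is a constant, and it vanishes unless $j+1=\dim A=n-d$. It is also quasimodular of weight $n-j-2$, so it vanishes unless $n-j=2$. The two conditions together force $d=1$.
\end{proof}

\section{Orbifold invariants and the McKay correspondence}\label{mckay}
Let $(Y,\Delta)$ have toric cusps, and let $X$ be an admissible resolution. Write $D=\sum D_i$ for the preimage of the cusps. Give $D_i$ the log discrepancy $u_i/w$, and leave the log discrepancies of the other divisors $E_k$ unchanged. Since $Q(T_X)=Q(T_X(-\log D))\prod_i (Q(D_i)/\Theta)$, formula \eqref{BLdef} becomes
\[
\Phi_X(u)=\int_X\omega\prod_i\big(1+D_iF^+(D_i,u_i)\big).
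\]
Here $\omega$ is the product of $Q(T_X(-\log D))$ and the factors of \eqref{BLdef} belonging to the $E_k$. Near a cusp there are no $E_k$, and $T_X(-\log D)$ lifts to an extension of $T_A$ by a trivial bundle of rank $d$. Hence
\begin{equation}\label{Phi}
\Phi_X(u)=\int_X\omega+\sum_{\rm cusps}\Theta^d\sum_{\sigma\in\mathcal R}\int_{D_\sigma}Q(T_A)\prod_{i\in\sigma}F^+(D_i,u_i).
\end{equation}

\begin{defn}\label{elldef}
Choose a cutoff $\psi$ at each cusp. Expand \eqref{Phi} using \eqref{fourier}, and replace each monomial $e^{-\sum a_iu_i}$ by $\psi(\varepsilon[a])$. The \emph{singular elliptic genus} $\Ell(Y,\Delta)$ is the coefficient of $\varepsilon^0$ in the asymptotic expansion of the result.
\end{defn}

The class $Q(T_A)$ is a linear combination of monomials in the Chern classes of $A$, with coefficients depending on $(z,\tau)$. These monomials are $U$-invariant, and we extend $\EE$ to $Q(T_A)$ by linearity.

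\begin{thm}\label{main}
The elliptic genus of a pair with toric cusps is independent of the admissible resolution and of the cutoffs. It equals
\[
\Ell(Y,\Delta)=\int_X\omega+\sum_{\rm cusps}\Theta^d\,\EE\big(Q(T_A)\big).
\]
A cusp whose base $A$ is an abelian variety or a point contributes $\Theta^n\EE(1)$. The form $\EE(1)$ has rational coefficients and is modular of weight $n$ for $SL_2(\Z)$, except at a simple elliptic surface singularity.
\end{thm}

\begin{proof}
The formula follows from \eqref{Phi} and Proposition \ref{expansion}. By Proposition \ref{canonical}, it remains to show that $\int_X\omega$ is independent of $X$. Refining a fan pulls back $T_X(-\log D)$, and hence $\omega$. We may thus assume that two admissible resolutions $X$ and $X'$ agree near the cusps. For positive rational values of $u_i/w$ they are crepant birational klt pairs, so $\Phi_X(u)=\Phi_{X'}(u)$ by \cite{BL1}. Their cusp terms in \eqref{Phi} are identical, so their first terms agree.
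\end{proof}

The stringy $E$-function is obtained in the same way. By \eqref{EM}, the sum $\sum_{\nu\in(C\cap N)/U}\psi(\varepsilon\nu)$ has an asymptotic expansion. Let $Z$ be its constant term. Only presentations with all $a_i>0$ contribute to the coefficient of $q^0$, so \eqref{sectors} gives
\begin{equation}\label{constant}
\EE(\beta)|_{q=0}=c(0;\beta)+Z\int_A\beta.
\end{equation}
Applying this to the cusp datum with the same $(N,C,U)$ and with $A$ a point shows that $Z$ is rational and independent of $\psi$. In Batyrev's formula \cite{Bat}, the stratum of $\sigma$ contributes
\[
E(A;u,v)(uv-1)^d\sum_{a\in\Z_{>0}^\sigma}(uv)^{-\sum a_i\alpha_i}.
\]
Replacing the last weights by $\psi(\varepsilon[a])$ gives the following.

\begin{cor}
The finite part of the stringy $E$-function is independent of the admissible resolution and of the cutoffs. It is
\[
E_{str}(Y,\Delta)=E_{str}(Y\setminus{\rm cusps},\Delta)+\sum_{\rm cusps}Z\cdot E(A;u,v)\,(uv-1)^d.
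\]
\end{cor}

\subsection{Finite groups}
Let a finite group $H$ act effectively on $Y'$, with crepant quotient $(Y,\Delta)$, and suppose both have toric cusps. We call $Y'\to Y$ a \emph{covering of cusps} if near each cusp it is induced by inclusions of finite index $N'\subset N$ and $U'\subset U$, with $C'=C$, and by an equivariant finite \'etale map $P'\to P$.

In this case take an admissible resolution $X$ of $Y$. Normalize it in $Y'$ and resolve equivariantly, by subdividing the fans near the cusps. This gives an $H$-normal admissible resolution $X'$ of $Y'$ with an invariant morphism $X'\to X$.

Give the divisors over the cusps of $Y'$ the log discrepancies $u'_i/w$. By \eqref{fourier}, the orbifold elliptic genus of $X'$ expands in monomials $e^{-\sum a_iu_i'}$, where $a$ is rational and supported on a cone. We define $\Ell_{orb}(Y',H)$ as in Definition \ref{elldef}, using cutoffs pulled back from $Y$.

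\begin{thm}\label{finite}
For a covering of cusps, $\Ell_{orb}(Y',H)$ exists, is independent of these choices, and equals $\Ell(Y,\Delta)$.
\end{thm}

\begin{proof}
Write each ray generator of $X'$ as $v'_i=\sum_rm_{ir}v_r$ in the smallest cone for $X$ that contains it. The crepant pullback of the log discrepancies $u_r/w$ is given by $u'_i=\sum_rm_{ir}u_r$. By Theorem \ref{BLthm} and birational invariance, the orbifold genus of $X'$ at these values equals $\Phi_X(u)$ whenever the $u_r/w$ are positive and rational. Both sides are meromorphic in $u$, so the identity holds for all $u$. Since $m_{ir}\geq0$, their expansions in $q$ and then in the $e^{-u_r}$ agree.

The substitution sends the monomial with exponent $a'$ to a monomial with exponent $a$ such that $[a]=[a']$. By condition (3) of Definition \ref{cuspdef}, a monomial on $X$ determines $[a]$ modulo $U$. The two sides therefore still agree, for every $\varepsilon$, when the monomials are replaced by the values of the cutoffs. Now apply Theorem \ref{main}.
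\end{proof}

\subsection{Arithmetic groups}
Let $\DD$ be the product of $d$ complex balls of dimension $m$, with $n=md\ge2$. Let $\Gamma\subset PU(m,1)^d$ be an irreducible non-uniform arithmetic lattice. We assume:
\begin{enumerate}
\item[(a)] nontrivial elements of $\Gamma$ have at most isolated fixed points in $\DD$;
\item[(b)] an element of a cusp stabilizer that acts trivially on the center of the unipotent radical is unipotent.
\end{enumerate}
Both conditions hold if $\Gamma$ is neat, and they hold for every $\Gamma$ if $m=1$. Let $Y$ be the Baily--Borel compactification of $\Gamma\backslash\DD$. It has isolated quotient singularities and toric cusps \cite{AMRT}.

We recall the cusp data. Write $\DD$ as the domain $\operatorname{Im}\zeta_j>|\xi_j|^2$ for $1\le j\le d$, where $(\zeta_j,\xi_j)\in\C\times\C^{m-1}$. Then $N\subset\R^d$ is the lattice of translations in $\zeta$ that belong to $\Gamma$, and $C=\R_{>0}^d$. The group $U\cong\Z^{d-1}$ consists of positive diagonal matrices of determinant one. The base $A$ is an abelian variety with coordinates $\xi$.

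Put $\Nm(x)=x_1\cdots x_d$, and write $x\gg0$ for $x\in C$. Products of vectors are taken coordinatewise. After rescaling the coordinates, $N$ is a lattice in a totally real field of degree $d$, and $U$ has finite index in the group of units. In particular $\Nm$ does not vanish on $N\setminus0$ or on $M\setminus0$. The Hermitian form of $L_\mu$ is $4\sum\mu_j|\xi_j|^2$, so for $\mu\ne0$
\[
\chi(A,L_\mu)=\kappa\Nm(\mu)^{m-1},\qquad\kappa=4^{n-d}\vol(A).
\]
Here $\kappa=1$ if $m=1$. The normalized volume of the cusp is
\[
V=\kappa\,((m-1)!)^d\,\vol(\R^d/N).
\]

Consider the Eisenstein series
\[
\mathcal G(\tau)=\sum_{(g,h)\in(N^2\setminus0)/U}\Nm(g-h\tau)^{-m}.
\]
It converges for $m\ge3$. For $m\le2$ and $d\geq2$ we use Hecke summation: insert $|\Nm(g-h\tau)|^{-s}$ and continue to $s=0$. For $(m,d)=(2,1)$ we sum over $g$ first. Let
\[
L(s)=\sum_{\nu\in(N\setminus0)/U}(\sgn\Nm\nu)^m\,|\Nm\nu|^{-s}.
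\]
The following facts are classical (\cite{Hec}, \cite[\S3]{Shi}). The function $\mathcal G$ is modular of weight $n$ for $SL_2(\Z)$, except that it is quasimodular when $(m,d)=(2,1)$. Poisson summation in $g$ gives
\begin{equation}\label{hecke}
\mathcal G=L(m)+\delta_{m,1}\frac{(-\pi i)^d}{V}L(0)+\frac{(-2\pi i)^n}{V}\,\mathcal H,
\end{equation}
where
\[
\mathcal H=\sum_{\substack{(\mu,\nu)\in(M\times N)/U\\ \mu\nu\gg0}}\sgn(\Nm\mu)\,\chi(A,L_\mu)\,q^{\pair\mu\nu}.
\]

Let $e(\Gamma)$ be the orbifold Euler number of $\Gamma\backslash\DD$. We define the orbifold elliptic genus of $\Gamma$ as a sum over the trivial pair, the elliptic pairs and the pairs of translations:
\begin{align*}
\Ell_{orb}(\DD,\Gamma)={}&e(\Gamma)\Big(\frac{\Ell(\Proj^m)}{m+1}\Big)^d\\
&+\sum_{p}\frac1{|\Gamma_p|}\sum_{\substack{gh=hg\\(g,h)\ne(1,1)}}\ \prod_{j=1}^n\frac{\vartheta(\lambda_j(g)-\lambda_j(h)\tau-z)}{\vartheta(\lambda_j(g)-\lambda_j(h)\tau)}e^{2\pi i\lambda_j(h)z}\\
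&+\sum_{\rm cusps}V\sum_{(g,h)\in(N^2\setminus0)/U}\ \prod_{j=1}^d\Big(\frac{\vartheta(-z)}{\vartheta'(0)(g_j-h_j\tau)}\Big)^m.
\end{align*}
In the second line, $p$ runs over the orbits of points of $\DD$ with nontrivial stabilizer $\Gamma_p$, and $g,h\in\Gamma_p$. The last line is summed in the same way as $\mathcal G$. No resolution or compactification enters this definition.

\begin{thm}\label{lattice}
$\Ell(Y)=\Ell_{orb}(\DD,\Gamma)$.
\end{thm}

The main step is to compute the twisted sectors.

\begin{prop}\label{sectorformula}
For $\nu\in N\setminus0$,
\[
c(\nu;1)=\chi(\mathcal O_A)\,1_C(\nu)+\sum_{\mu\in M,\ \mu\nu\gg0}\sgn(\Nm\mu)\,\chi(A,L_\mu)\,q^{\pair\mu\nu}.
\]
\end{prop}

\begin{proof}
We first express the coefficients as signed counts of cones. Choose $\eta\in\R^d$ lying on no hyperplane spanned by a cone of $\Sigma$. For a maximal cone $\sigma$ and $i\in\sigma$, let $s_i(\sigma)$ be the sign of the $i$th coordinate of $\nu+\delta\eta$ in the basis of $\sigma$, for small $\delta>0$. For $\mu\in M$, put $s_i(\mu)=1$ if $\pair\mu{v_i}\ge0$ and $s_i(\mu)=-1$ otherwise. Let
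\[
\epsilon(\mu)=\sum_\sigma\prod_{i\in\sigma}s_i(\sigma),
\]
summed over the maximal cones with $s_i(\sigma)=s_i(\mu)$ for all $i\in\sigma$. We will see below that this sum is finite. We claim that
\begin{equation}\label{count}
c(\nu;1)=\sum_{\mu\in M}\epsilon(\mu)\,\chi(A,L_\mu)\,q^{\pair\mu\nu}.
\end{equation}

Let $(\rho,a)$ be a presentation of $\nu$. Since $\Td(A)=1$, expanding in $q$ gives
\[
\Lambda(\rho,a;1)=\prod_{i\in\rho}\sgn(a_i)\sum_bq^{\sum a_ib_i}\,\chi\Big(D_\rho,\mathcal O\big(-\textstyle\sum b_iD_i\big)\Big).
\]
Here $b\in\Z^\rho$ satisfies $b_i\ge0$ if $a_i>0$, and $b_i<0$ if $a_i<0$. Compute the equivariant Euler characteristic on the toric fiber of $D_\rho$ by the fixed point formula, and expand each denominator in characters that are positive on $\eta$. A maximal cone $\sigma\supset\rho$ then contributes, with sign $\prod_{i\in\sigma\setminus\rho}s_i(\sigma)$, those characters $\mu$ for which $\pair\mu{v_i}=b_i$ on $\rho$ and $s_i(\mu)=s_i(\sigma)$ on $\sigma\setminus\rho$. In the direct image on $A$, the character $\mu$ becomes $L_\mu$. Moreover $\sum a_ib_i=\pair\mu\nu$. Each maximal cone contains the cone of exactly one presentation of $\nu$, so summing gives \eqref{count}.

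For $\mu=0$, the number $\epsilon(0)$ counts the maximal cones containing $\nu+\delta\eta$. Hence $\epsilon(0)=1_C(\nu)$.

For $\mu\neq0$ we interpret $\epsilon(\mu)$ as a mapping degree. Let $\Psi:C\to\R^d$ be linear on each cone, with $\Psi(v_i)=s_i(\mu)v_i$. Then $\epsilon(\mu)$ counts the preimages of $\nu+\delta\eta$ under $\Psi$, with their orientation signs. We deform $\Psi$ to the diagonal matrix $J$ with entries $\sgn\mu_j$ by
\[
H_t=(1-t)\Psi+tJ,\qquad0\le t\le1.
\]
Let $B$ be a closed ball around $\nu$ that misses the coordinate hyperplanes. We show that the points $x\in C$ with $H_t(x)\in B$ for some $t$ lie in a compact subset of $C$.

Write such a point as $x=\gamma x_0$, where $\gamma\in U$, $x_0=\sum a_iv_i$ lies in a cone of $\mathcal R$, and $a_i\ge0$. The quantity
\[
\pair\mu{H_t(x)}=(1-t)\sum_ia_i\,|\pair\mu{\gamma v_i}|+t\sum_j|\mu_j|\,x_j
\]
is bounded, and all its terms are nonnegative. The numbers $\pair\mu{\gamma v_i}$ are integers, so $(1-t)a_i$ is bounded whenever $\pair\mu{\gamma v_i}<0$. Also $t|x|$ is bounded. We have
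\[
|x|\ge\Nm(x)^{1/d}=\Nm(x_0)^{1/d}\ge c\,|x_0|
\]
with $c>0$ depending only on $\mathcal R$, so $t|x_0|$ is bounded too. Since $J$ commutes with $\gamma$, it follows that
\[
\gamma^{-1}H_t(x)=x_0-2(1-t)\sum_{\pair\mu{\gamma v_i}<0}a_iv_i+t(Jx_0-x_0)=x_0+O(1).
\]
The value of $\Nm$ on the left side is $\Nm(H_t(x))$, which is bounded. On the right side it tends to infinity with $x_0$. Hence $x_0$ is bounded, and so is $\gamma^{-1}H_t(x)$. The coordinates of $H_t(x)$ are bounded away from zero, so the entries of $\gamma^{-1}$ are bounded. Thus $\gamma$ lies in a finite set. Finally, $x_0$ is bounded away from zero because $0\notin B$. This proves the compactness.

The case $t=0$ shows that the sum defining $\epsilon(\mu)$ is finite and equals the degree of $\Psi$ over $\nu$. By homotopy invariance, this is the degree of $J|_C$ over $\nu$. That degree is $\sgn\Nm\mu$ if $\mu\nu\gg0$, and zero otherwise.
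\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
By Propositions \ref{canonical}(1) and \ref{sectorformula}, the difference $\EE(1)-\mathcal H$ is constant in $q$. By \eqref{hecke} and Lemma \ref{siegel},
\begin{equation}\label{EG}
\EE(1)=V(-2\pi i)^{-n}\,\mathcal G.
\end{equation}
Both sides vanish if $n$ is odd. Since $\Theta=2\pi i\,\vartheta(-z)/\vartheta'(0)$, the cusp terms $\Theta^n\EE(1)$ of Theorem \ref{main} add up to the third line of $\Ell_{orb}(\DD,\Gamma)$.

It remains to compute $\int_X\omega$. Let $\mathcal X$ be the orbifold obtained by resolving only the cusps. The bundle $T_{\mathcal X}(-\log D)$ pulls back to the logarithmic tangent bundle of a toroidal compactification for a neat subgroup of finite index. By Mumford's proportionality theorem \cite{Mum}, its Chern numbers are a fixed multiple of those of the compact dual $(\Proj^m)^d$. Comparing top Chern numbers shows that the multiple is $e(\Gamma)/(m+1)^d$. So $\int_{\mathcal X}Q(T_{\mathcal X}(-\log D))$ is the first line of $\Ell_{orb}(\DD,\Gamma)$.

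Represent the characteristic classes by Chern--Weil forms, using connections that are flat on a shell around each quotient point. We then get
\[
\int_X\omega-\int_{\mathcal X}Q(T_{\mathcal X}(-\log D))=\sum_p\delta_p,
\]
where $\delta_p$ depends only on the representation $T_p$ of $\Gamma_p$ and on the chosen resolution of $T_p/\Gamma_p$.

To evaluate $\delta_p$, take $k>n$ and let $\Gamma_p$ act trivially on $\C^k$. By (a), it acts freely on $\Proj(T_p\oplus\C^k)$ outside $\Proj(T_p)\cup\Proj(\C^k)$. Cut the quotient by $k-1$ general very ample divisors, and let $W$ be the preimage. Then $W$ is a smooth projective $n$-fold which misses $\Proj(T_p)$ and meets $\Proj(\C^k)$ transversally in $r>0$ points. At each of these points the tangent representation is $T_p$. Thus
\[
\Ell(W/\Gamma_p)=\Ell(W)/|\Gamma_p|+r\delta_p.
\]
Theorem \ref{BLthm} for $W$ now shows that $\delta_p$ is the term for $p$ in the second line of $\Ell_{orb}(\DD,\Gamma)$.
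\end{proof}

\subsection{Closed formulas for cusp invariants}
The number
\[
\chi_\infty=c(0;1)=\int_X\prod_i\frac{D_i}{1-e^{-D_i}},
\]
where the product runs over the divisors above one cusp, is the arithmetic genus defect of that cusp. The constant term of \eqref{EG} gives a new proof of the following known counterpart of Hirzebruch's signature conjecture (see \cite{SO,Ish,Og2}).

\begin{cor}
For each cusp of $\Gamma$, we have $\chi_\infty=V(-2\pi i)^{-n}L(m)$.
\end{cor}

\begin{proof}
Compare \eqref{constant}, \eqref{hecke} and \eqref{EG}. If $m>1$, then $\int_A1=0$ and the formula follows. If $m=1$, we must show that $Z=2^{-d}L(0)$.

Take $\psi$ to be a function of $\Nm$ on $C$. Mellin inversion identifies $Z$ with the value at $s=0$ of $\sum_{\nu\in(C\cap N)/U}\Nm(\nu)^{-s}$. This series is $2^{-d}$ times the sum of the $L$-series of $N$ for the $2^d$ sign characters. In the functional equation of each $L$-series, every place at which the character is even contributes a factor $\Gamma(s/2)$. The completed series is regular at $0$, apart from a simple pole for the trivial character. Since $d\geq2$, all these $L$-series vanish at $0$ except possibly the totally odd one, which is $L(s)$.
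\end{proof}

\subsection{Examples}
Let $\Gamma$ be a neat non-uniform arithmetic lattice acting on the ball of dimension $n\geq2$. The cusps are resolved by a disjoint union $D$ of abelian varieties. The constant term of $F(x,u)$ in $u$ is $\theta'(x)/\theta(x)$, so \eqref{thetaexp} gives
\[
\Ell(Y)=\frac{e(\Gamma)}{n+1}\,\Ell(\Proj^n)-\frac{2\,D^n}{(n-1)!}\,G_n\,\Theta^n.
\]
This verifies \eqref{EG} directly for $d=1$. In particular, a simple elliptic singularity contributes $-2D^2G_2\Theta^2$.

Next let $\Gamma$ be a torsion-free Hilbert modular group of degree $n$. There are no nonzero modular forms of odd weight or of weight two, so in those degrees the cusps contribute nothing. For $n\in\{4,6,8,10,14\}$, the modular forms of weight $n$ are the multiples of the normalized Eisenstein series $E_n=1+O(q)$. Then \eqref{constant} gives
\[
\Ell(Y)=\frac{e(\Gamma)}{2^n}\,\Ell(\Proj^1)^n+\Theta^nE_n\sum_{\rm cusps}(\chi_\infty+Z).
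\]

\begin{rmk}
The formula $\EE(1)=(\chi_\infty+Z)E_n$ holds for every Tsuchihashi cusp in these dimensions, arithmetic or not. By Proposition \ref{canonical}(1), the coefficient of $q$ in $\EE(1)$ is a finite signed sum of Euler characteristics of line bundles. For instance, $240(\chi_\infty+Z)$ is an integer for every four-dimensional Tsuchihashi cusp.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport, Y. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{ADS} M. Atiyah, H. Donnelly, I. Singer, \emph{Eta invariants, signature defects of cusps, and values of $L$-functions}, Ann. of Math. 118 (1983).
\bibitem{Bat} V. Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. 1 (1999).
\bibitem{BCG} N. Bergeron, P. Charollois, L. Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of $GL_N(\Z)$}, Jpn. J. Math. 15 (2020).
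\bibitem{BG} L. Borisov, P. Gunnells, \emph{Toric varieties and modular forms}, Invent. Math. 144 (2001).
\bibitem{BL1} L. Borisov, A. Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003).
\bibitem{BL2} L. Borisov, A. Libgober, \emph{McKay correspondence for elliptic genera}, Ann. of Math. 161 (2005).
\bibitem{Bra} R. Branchereau, \emph{Diagonal restriction of Eisenstein series and Kudla--Millson theta lift}, arXiv:2211.11698; \emph{Eisenstein classes and generating series of modular symbols in $SL_N$}, arXiv:2411.08690.
\bibitem{HM} A. Hattori, M. Masuda, \emph{Elliptic genera, torus manifolds and multi-fans}, arXiv:math/0107014.
\bibitem{Hec} E. Hecke, \emph{Analytische Funktionen und algebraische Zahlen II}, Abh. Math. Sem. Univ. Hamburg 3 (1924).
\bibitem{Hir} F. Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. 19 (1973).
\bibitem{Ish} M.-N. Ishida, \emph{The duality of cusp singularities}, Math. Ann. 294 (1992).
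\bibitem{Mul} W. M\"uller, \emph{Signature defects of cusps of Hilbert modular varieties and values of $L$-series at $s=1$}, J. Differential Geom. 20 (1984).
\bibitem{Mum} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).
\bibitem{Og2} S. Ogata, \emph{Generalized Hirzebruch's conjecture for Hilbert--Picard modular cusps}, Japan. J. Math. 22 (1996).
\bibitem{SO} I. Satake, S. Ogata, \emph{Zeta functions associated to cones and their special values}, Adv. Stud. Pure Math. 15 (1989).
\bibitem{Shi} G. Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. 45 (1978).
\bibitem{Sie} C. L. Siegel, \emph{Berechnung von Zetafunktionen an ganzzahligen Stellen}, Nachr. Akad. Wiss. G\"ottingen (1969).
\bibitem{Tho} R. Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992).
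\bibitem{Tsu} H. Tsuchihashi, \emph{Higher dimensional analogues of periodic continued fractions and cusp singularities}, T\^ohoku Math. J. 35 (1983).
\bibitem{Veys} W. Veys, \emph{Stringy invariants of normal surfaces}, J. Algebraic Geom. 13 (2004).
\bibitem{Vin} E. Vinberg, \emph{The theory of homogeneous convex cones}, Trans. Moscow Math. Soc. 12 (1963).
\bibitem{Wae} R. Waelder, \emph{Singular McKay correspondence for normal surfaces}, arXiv preprint, October 2008.
\bibitem{Wang} C.-L. Wang, \emph{$K$-equivalence in birational geometry and characterizations of complex elliptic genera}, J. Algebraic Geom. 12 (2003).
\bibitem{Zag} D. Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. 104 (1991).
\end{thebibliography}

\end{document}
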